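\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OED}{\mathcal{O}_{\mathcal{E}_\Delta}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bg}{(\!(}
\newcommand{\jg}{)\!)}
\newcommand{\bs}{[\![}
\newcommand{\js}{]\!]}

\newtheorem{thm}{Theorem}[section]
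\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}
\title{Multivariable $(\varphi,\Gamma)$-modules without partial Frobenii and fibre products of Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that \'etale modules over a $d$-variable Laurent series ring, with the action of $\Gamma^d$ but with only one Frobenius, are equivalent to representations of the $d$-fold fibre product of $G_{\Qp}$ over $G_{\Fp}$. More generally, we determine all closed groups of operators containing the total Frobenius for which Z\'abr\'adi's equivalence remains valid. We also prove that the fundamental group of the diamond $(\Spd\Qp)^d$ is this fibre product: for $p$-adic fields the K\"unneth formula holds without dividing by partial Frobenii.
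\end{abstract}

\section{Introduction}

The purpose of this note is to remove the partial Frobenii from the main theorem of Z\'abr\'adi \cite{Z}. That theorem describes representations of a direct power of $G:=\Gal(\overline{\Qp}/\Qp)$ by modules carrying one Frobenius and one group $\Gamma$ for each variable. We prove that far fewer operators suffice, and determine exactly which ones.

Fix a finite set $\Delta$ with $d\geq1$ elements and a finite extension $K/\Qp$ with ring of integers $\OK$ and residue field $\kappa$. The coefficient rings are those of \cite{Z}:
\begin{eqnarray*}
E_{\Delta,\kappa}&:=&\kappa\bs X_\alpha\mid\alpha\in\Delta\js[X_\Delta^{-1}]\ ,\qquad X_\Delta:=\textstyle\prod_{\alpha\in\Delta}X_\alpha\ ,\\
\mathcal{O}_{\mathcal{E}_{\Delta,K}}&:=&\varprojlim_h\left(\OK/p^h\bs X_\alpha\mid\alpha\in\Delta\js[X_\Delta^{-1}]\right)\ ,\\
\mathcal{E}_{\Delta,K}&:=&\mathcal{O}_{\mathcal{E}_{\Delta,K}}[p^{-1}]\ .
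\end{eqnarray*}
An element $\tau=(\tau_\alpha)$ of the monoid $(\Zp\setminus\{0\})^\Delta$ acts on them by $1+X_\alpha\mapsto(1+X_\alpha)^{\tau_\alpha}$. This monoid is generated by the partial Frobenii $\varphi_\alpha$ and the group $\Gamma_\Delta=\prod_\alpha\Gamma_\alpha=(\Zp^\times)^\Delta$. The total Frobenius is $\varphi:=(p,\dots,p)$.

Let $T\leq(\Qp^\times)^\Delta$ be a closed subgroup containing $\varphi$, and put $T_+:=T\cap\Zp^\Delta$. An \emph{\'etale $T_+$-module} over $E_{\Delta,\kappa}$ or $\mathcal{O}_{\mathcal{E}_{\Delta,K}}$ is a finitely generated module $D$ with a semilinear action of $T_+$ such that all the linearizations $\tau^*D\to D$ are bijective. \'Etale modules over $\mathcal{E}_{\Delta,K}$ are those obtained by inverting $p$. On the Galois side, let $\chi\colon G\to\Zp^\times$ be the cyclotomic character and $\deg\colon G\to\Zh$ the unramified quotient, an arithmetic Frobenius having degree $1$. We put
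\[
\rec\colon G^\Delta\twoheadrightarrow(p^{\Zh}\times\Zp^\times)^\Delta,\quad (g_\alpha)\mapsto\left(p^{-\deg g_\alpha}\chi(g_\alpha)\right),\qquad G_T:=\rec^{-1}(\text{closure of }T)\ .
\]
Our first main result (Thm.\ \ref{equiv}) says that continuous representations of $G_T$ on finitely generated modules over $\kappa$ (resp.\ $\OK$, resp.\ $K$) are equivalent to \'etale $T_+$-modules over $E_{\Delta,\kappa}$ (resp.\ $\mathcal{O}_{\mathcal{E}_{\Delta,K}}$, resp.\ $\mathcal{E}_{\Delta,K}$) as soon as $T$ satisfies the following condition.
\begin{itemize}
\item[(R)] \emph{For all $\alpha\neq\beta$ in $\Delta$ there is a $\tau\in T$ such that $\tau_\alpha\in\Zp^\times$ and $\tau_\beta$ is not a root of unity.}
\end{itemize}
Over $\kappa$ and over $\OK$ this condition is also necessary for our functor to be an equivalence. Here are four groups satisfying (R), where $H:=\Ker\chi$.
\begin{center}
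\begin{tabular}{l|l|l}
$T$ & operators & $G_T$\\ \hline
$(\Qp^\times)^\Delta$ & all $\varphi_\alpha$ and $\Gamma_\Delta$ & $G^\Delta$\\
$(p^{\mathbb{Z}})^\Delta$ & all $\varphi_\alpha$ & $H^\Delta$\\
$\varphi^{\mathbb{Z}}\Gamma_\Delta$ & $\varphi$ and $\Gamma_\Delta$ & $G\times_{G_{\Fp}}\dots\times_{G_{\Fp}}G$\\
$\Qp^\times$ (diagonal) & $\varphi$ and one copy of $\Zp^\times$ & $G\times_{G^{ab}}\dots\times_{G^{ab}}G$
\end{tabular}
\end{center}
The first row is the theorem of \cite{Z}. It has been extended to overconvergent rings by Pal and Z\'abr\'adi \cite{PZ}, to finite extensions of $\Qp$ by Carter, Kedlaya and Z\'abr\'adi \cite{CKZ}, to imperfect residue fields by Ray, Wei and Z\'abr\'adi \cite{RWZ}, and to Lubin--Tate towers by Marquis \cite{Ma}. Equivalences of the kind in the second row appear in \cite{CKZ} and \cite{Ma}. All these results are forms of Drinfeld's Lemma, and all of them assume a partial Frobenius for each variable. The last two rows involve none. In fact, on a torsion module suitable powers of the partial Frobenii then act automatically (Cor.\ \ref{automatic}).

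The proof is geometric and does not use the theorem of \cite{Z}. A torsion \'etale $\varphi$-module defines a finite \'etale cover of $\Spec E_{\Delta,\Fp}$. Along the divisor $X_\alpha=0$ this is a family of extensions of a Laurent series field, parametrized by the other variables. Under (R) there are no nonconstant invariant functions of these variables, and this forces the family to be constant. One can then kill the ramification and apply purity, as in the proof of Abhyankar's Lemma.

Scholze and Weinstein (Thm.\ 16.3.1 in \cite{SW}, see also Lecture 4 in \cite{Ke}) identify $G^\Delta$ with the fundamental group of the quotient of $(\Spd\Qp)^\Delta$ by the partial Frobenii. Our second main result (Thm.\ \ref{kunneth}) computes the profinite fundamental group before taking the quotient:
\[
\pi_1\left(\Spd\Qp\times\dots\times\Spd\Qp\right)\cong G\times_{G_{\Fp}}\dots\times_{G_{\Fp}}G\ .
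\]
More generally, for $d\geq2$ complete discretely valued fields with a common perfect residue field of characteristic $p$, this K\"unneth formula holds if and only if all the fields have characteristic $0$. The additional difficulty is that analytic covers in characteristic $p$ may have essential singularities along $X_\alpha=0$. We show that invariance under $\Gamma_\Delta$ bounds the ramification uniformly, and that such a bound makes a cover algebraic. The bound rests on the estimate for $\gamma-1$ that goes back to Tate \cite{Ta} and Cherbonnier--Colmez \cite{CC}. We also use the contracting property of the operator $\psi$ (cf.\ \cite{Co}). Controlling a rigid analytic cover by its ramification at Gauss points is an idea from L\"utkebohmert's work on the Riemann existence problem \cite{Lu}.

\section{Algebraic properties of invariant covers}

In this section $k$ is a perfect field of characteristic $p$ with algebraic closure $\overline{k}$, and $E_{\Delta,k}:=k\bs X_\alpha\mid\alpha\in\Delta\js[X_\Delta^{-1}]$. The formula $1+X_\alpha\mapsto(1+X_\alpha)^{\tau_\alpha}$ defines a $k$-linear action of the whole group $(\Qp^\times)^\Delta$ on the perfection of $E_{\Delta,k}$. Perfection does not change the category of finite \'etale algebras, so this group acts on their isomorphism classes. We call an algebra \emph{invariant} under a group if its isomorphism class is fixed. A Galois field extension is invariant under an automorphism $\sigma$ of the base if and only if every extension of $\sigma$ to the separable closure preserves it.

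\subsection{Invariant functions}

For $S\subseteq\Delta$ let $Q_S$ be the fraction field of $k\bs X_\beta\mid\beta\in S\js$ and $Q_S^{perf}$ its perfection. A vector $\rho\in\mathbb{Q}_{>0}^S$ defines a discrete valuation on $Q_S$ by $v_\rho(\sum a_iX^i):=\min_{a_i\neq0}\langle i,\rho\rangle$, which is preserved by $(\Zp^\times)^S$. If $\tau\in(1+p\Zp)^S$ and $m_\beta:=v_p(\tau_\beta-1)$, then
\begin{equation}\label{move}
v_\rho(\tau X_\beta-X_\beta)=p^{m_\beta}\rho_\beta\qquad\text{and}\qquad v_\rho\left(\frac{\tau f}{f}-1\right)\geq\min_{\beta\in S}(p^{m_\beta}-1)\rho_\beta
\end{equation}
for all $f\in Q_S^\times$. The equality is immediate. It gives the inequality for monomials, hence for power series, hence for their quotients.

\begin{lem}\label{noinv}
Suppose that no coordinate of $\tau\in(\Qp^\times)^S$ is a root of unity. Then every element of $Q_S^{perf}$ with finite orbit under $\tau$ lies in $k$.
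\end{lem}
\begin{proof}
We use induction on $|S|$, the empty set being trivial. Passing to powers of $\tau$ and of the element, it suffices to consider $f\in Q_S$ with $\tau f=f$.

Assume first that $n:=v_p(\tau_\beta)\neq0$ for some $\beta$. We may assume $n>0$ by inverting $\tau$. Then $\tau$ acts on $Q^{perf}_{S\setminus\{\beta\}}\bg X_\beta\jg$ and multiplies the order in $X_\beta$ by $p^n$. So a nonzero fixed element has order $0$. In particular $f$ is a power series in $X_\beta$. Its constant term $c$ is fixed as well, whence $f-c=0$. Now the inductive hypothesis applies.

Assume next that all $\tau_\beta$ are units. After passing to a power we have $2\leq m_\beta:=v_p(\tau_\beta-1)<\infty$ for all $\beta$. Suppose $f\notin k$. Since $\bigcap_nQ_S^{p^n}=k$, we may extract roots and assume that $f$ is not a $p$th power. Each summand of the decomposition
\[
Q_S=\bigoplus_{i\in\{0,\dots,p-1\}^S}(1+X)^iQ_S^p
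\]
is stable under $\tau$. So there are $i\neq0$ and $g\in Q_S^\times$ such that $(1+X)^ig^p$ is fixed, that is,
\[
\prod_{\beta\in S}(1+X_\beta)^{i_\beta(\tau_\beta-1)}-1=\left(\frac{g}{\tau g}-1\right)^p\ .
\]
Pick $\beta$ with $i_\beta\neq0$, and $\rho$ with $p^{m_\beta}\rho_\beta<(p^{m_{\beta'}}-1)\rho_{\beta'}$ for all $\beta'\neq\beta$. The left hand side has valuation $p^{m_\beta}\rho_\beta$. By \eqref{move} the right hand side has valuation at least $p(p^{m_\beta}-1)\rho_\beta$, which is larger as $p^{m_\beta}\geq4$. This is a contradiction.
\end{proof}

\subsection{Covers of product type}

Let $k'/k$ be finite, and for each $\alpha$ let $E'_\alpha=k'\bg X'_\alpha\jg$ be a finite Galois extension of $k\bg X_\alpha\jg$ with residue field $k'$. We call $k'\bs X'_\alpha\mid\alpha\in\Delta\js[X_\Delta^{-1}]$ a \emph{product extension} of $E_{\Delta,k}$. It is finite \'etale, being a direct factor of the tensor product of the algebras $E'_\alpha\otimes_{k\bg X_\alpha\jg}E_{\Delta,k}$. A finite \'etale $E_{\Delta,k}$-algebra is \emph{of product type} if it splits over some product extension.

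Recall that for an algebraically closed field $\Omega$ of characteristic $p$ each Artin--Schreier class of $\Omega\bg X\jg$ has a unique representative
\begin{equation}\label{normal}
\sum_{j>0,\ p\nmid j}a_jX^{-j}\qquad(a_j\in\Omega,\text{ almost all zero}).
\end{equation}
As in Harbater's work \cite{Ha}, we regard the $a_j$ as the moduli of the extension.

\begin{lem}\label{constant}
Let $\Omega\supseteq\overline{k}$ be algebraically closed, and let $\Sigma$ be a group of $\overline{k}$-automorphisms of $\Omega$ all of whose finite orbits lie in $\overline{k}$. Let $L/\Omega\bg X\jg$ be a finite Galois extension that is invariant under the coefficientwise action of $\Sigma$. Then $L\subseteq\Omega\bg X\jg E'$ for a finite separable extension $E'/k\bg X\jg$.
\end{lem}
\begin{proof}
We use induction on the degree. The Galois group is solvable, so a nontrivial $L$ has a cyclic subextension $L_1$ of prime degree $\ell$. If $\ell\neq p$, then $L_1=\Omega\bg X^{1/\ell}\jg$. If $\ell=p$, then $L_1$ is given by a class \eqref{normal}. The finitely many classes that split in $L$ are permuted by $\Sigma$, so each $a_j$ has finite orbit and lies in $\overline{k}$.

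In both cases $L_1=\Omega\bg X'\jg$ is the base change of a totally ramified separable extension $k'\bg X'\jg/k'\bg X\jg$ with $k'/k$ finite. Since $\Sigma$ fixes $k'$, its coefficientwise action on $\Omega\bg X'\jg$ extends that on $\Omega\bg X\jg$. Hence $L/L_1$ is again invariant, and we apply the inductive hypothesis to it over $k'$.
\end{proof}

\begin{pro}\label{criterion}
Let $A$ be a finite \'etale $E_{\Delta,k}$-algebra, and let $A_\alpha$ be its base change to $Q^{perf}_{\Delta\setminus\{\alpha\}}\bg X_\alpha\jg$. Assume that for each $\alpha$ the algebra $A_\alpha$ is invariant under a group of $k$-automorphisms of $Q^{perf}_{\Delta\setminus\{\alpha\}}$ all of whose finite orbits lie in $k$. Then $A$ is of product type.
\end{pro}
\begin{proof}
Let $\Omega_\alpha\supseteq\overline{k}$ be an algebraic closure of $Q_{\Delta\setminus\{\alpha\}}$. As $k$ is algebraically closed in $Q_{\Delta\setminus\{\alpha\}}^{perf}$, each of the given automorphisms extends to a $\overline{k}$-automorphism of $\Omega_\alpha$. Let $\Sigma$ be the group of all these extensions. If $a\in\Omega_\alpha$ has finite orbit, then so do the coefficients of its minimal polynomial over $Q_{\Delta\setminus\{\alpha\}}^{perf}$, whence $a\in\overline{k}$. We apply Lemma \ref{constant} to the splitting field of $A$ over $\Omega_\alpha\bg X_\alpha\jg$ and find that $A$ splits over $\Omega_\alpha\bg X_\alpha\jg E'_\alpha$ for some finite separable $E'_\alpha/k\bg X_\alpha\jg$. Enlarging these fields, we may assume that they are Galois and of the form $k'\bg X'_\alpha\jg$ with the same $k'$.

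Put $R':=k'\bs X'_\alpha\mid\alpha\in\Delta\js$ and $A':=A\otimes_{E_{\Delta,k}}R'[X_\Delta^{-1}]$. The completion of the fraction field of $R'$ at the prime $(X'_\alpha)$ is $Q'\bg X'_\alpha\jg$, where $Q'$ is a finite extension of $Q_{\Delta\setminus\{\alpha\}}$. Embed $Q'$ in $\Omega_\alpha$. Then $\Omega_\alpha\bg X'_\alpha\jg$ splits $A'$. This field is the completion of $\Omega_\alpha\otimes_{Q'}Q'\bg X'_\alpha\jg$, a purely inseparable extension of the maximal unramified extension of $Q'\bg X'_\alpha\jg$. Its absolute Galois group is therefore the inertia group, and so $A'$ is unramified at $(X'_\alpha)$.

This holds for all $\alpha$, and $R'$ is regular. By Zariski--Nagata purity (Exp.\ X, \S3 in \cite{SGA}) the normalization of $R'$ in $A'$ is \'etale over $R'$. As $R'$ is complete local, the normalization splits after a finite extension of $k'$.
\end{proof}

\begin{pro}\label{rigid}
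Let $T\leq(\Qp^\times)^\Delta$ be any subgroup satisfying \emph{(R)}. Then every $T$-invariant finite \'etale $E_{\Delta,k}$-algebra $A$ is of product type.
\end{pro}
\begin{proof}
Fix $\alpha$, and for each $\beta\neq\alpha$ choose $\tau^{(\beta)}\in T$ as in (R). For integer exponents $(e_\beta)$ outside finitely many proper subspaces, the element $\tau:=\prod_\beta(\tau^{(\beta)})^{e_\beta}$ has $\tau_\alpha\in\Zp^\times$, and none of its other coordinates is a root of unity. It acts on $Q^{perf}_{\Delta\setminus\{\alpha\}}\bg X_\alpha\jg$ as a product $\gamma\sigma$ of commuting automorphisms, where $\gamma=\tau_\alpha$ moves only $X_\alpha$ and $\sigma$ moves only the coefficients.

For $m$ sufficiently divisible, $\gamma^m$ moves the coefficients of polynomials defining the factors of $A_\alpha$ as little as we like. So $A_\alpha$ is invariant under some $\gamma^m$ with $m>0$ by Krasner's Lemma. It is also invariant under $\tau^m$, hence under $\sigma^m$. By Lemma \ref{noinv} the group generated by $\sigma^m$ satisfies the hypothesis of Prop.\ \ref{criterion}.
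\end{proof}

The following example will show that our hypotheses cannot be weakened.

\begin{lem}\label{example}
Let $\alpha\neq\beta$ and $0\neq u\in X_\beta k\bs X_\beta\js$. The algebra $E_{\Delta,k}[y]/(y^p-y-u/X_\alpha)$ is not of product type. However, $\Gamma_\alpha$ acts on it by $\gamma(y)=c_\gamma y+b_\gamma$, with $c_\gamma\in\Fp^\times$ and $b_\gamma\in uk\bs u,X_\alpha\js$ depending continuously on $\gamma$.
\end{lem}
\begin{proof}
Finite separable extensions of $\overline{k}\bg X_\alpha\jg$ are totally ramified, hence linearly disjoint from $\Omega_\alpha\bg X_\alpha\jg$. So if the algebra were of product type, the class of $uX_\alpha^{-1}$ over $\Omega_\alpha\bg X_\alpha\jg$ would come from $\overline{k}\bg X_\alpha\jg$. The uniqueness of \eqref{normal} would give $u\in\overline{k}$, which is false.

Let $c_\gamma$ be the inverse of $\gamma$ modulo $p$. Then $\gamma(u/X_\alpha)-c_\gamma u/X_\alpha$ lies in $uk\bs u,X_\alpha\js$. The map $b\mapsto b^p-b$ is a homeomorphism of this ideal, and we let $b_\gamma$ be the preimage of that element. The uniqueness of $b_\gamma$ shows that we obtain a group action.
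\end{proof}

\section{The equivalence of categories}

Now let $k=\Fp$, and write $E_\Delta$ and $\OED$ for the coefficient rings with $K=\Qp$. The operator $\varphi$ is the absolute Frobenius on $E_\Delta$. We fix a closed subgroup $T\leq(\Qp^\times)^\Delta$ containing $\varphi$.

\subsection{The functor $\mathbb{D}_T$}

Put $E_\alpha:=\Fp\bg X_\alpha\jg$. By the theory of the field of norms \cite{Wi}, $G$ acts on $E_\alpha^{sep}$ in such a way that $H=\Gal(E_\alpha^{sep}/E_\alpha)$. It acts on $E_\alpha$ through $\chi$ and on $\overline{\Fp}$ through $\deg$. The period ring of \cite{Z} is
\[
E_\Delta^{sep}=E_\Delta\otimes_{\bigotimes_\alpha E_\alpha}\bigotimes_\alpha E_\alpha^{sep}\ ,
\]
the unlabelled tensor products being over $\Fp$. It is an $H^\Delta$-torsor over $E_\Delta$ with commuting actions of $G^\Delta$ and of the $\varphi_\alpha$. We need one of its connected components. Let $\Eb$ be its quotient by the ideal generated by the kernel of the multiplication $\bigotimes_\alpha\overline{\Fp}\to\overline{\Fp}$. Then $\Eb$ is the union of the product extensions of $E_\Delta$. It is a domain, and it is Galois over $E_\Delta$ with group
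\[
H^0:=\{h\in H^\Delta\mid\deg h_\alpha\text{ is independent of }\alpha\}=\rec^{-1}(\varphi^{\Zh})\ .
\]

Let $W_+$ be the monoid of pairs $(g,n)\in G^\Delta\times\mathbb{N}^\Delta$ such that $(p^{n_\alpha}\chi(g_\alpha))_\alpha$ lies in $T_+$ and $\deg g_\alpha+n_\alpha$ is independent of $\alpha$. By the latter condition $g\prod_\alpha\varphi_\alpha^{n_\alpha}$ preserves the ideal above, so $W_+$ acts on $\Eb$. The natural map $W_+\to T_+$ is onto, and its fibres are the cosets of $H^0$. The element $(1,(1,\dots,1))$ acts as the absolute Frobenius and is again denoted by $\varphi$. The image of $W_+$ in $G^\Delta$ is the dense subgroup $W:=\rec^{-1}(T\varphi^{\Zh})$ of $G_T$. Two elements of $W_+$ with the same image in $W$ differ by a power of $\varphi$.

\begin{lem}\label{cont}
An action of $W$ on a finite set whose restriction to $H^0$ is continuous extends uniquely to a continuous action of $G_T$.
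\end{lem}
\begin{proof}
We have $W/H^0\cong T/\varphi^{\mathbb{Z}}\cong\Lambda\times C$, where $C:=T\cap\Gamma_\Delta$ and $\Lambda$ is a subgroup of $\mathbb{Z}^\Delta/\mathbb{Z}$. Its closure $G_T/H^0$ is $(\Lambda\otimes\Zh)\times C$. As $C$ is a compact abelian $p$-adic Lie group, all subgroups of finite index in $W/H^0$ are open for the induced topology.

Choose an open normal subgroup $U\leq G_T$ such that $U\cap H^0$ acts trivially. Then $U\cap W$ acts through its image in $W/H^0$. This image has finite index, so the kernel of its action is open. Hence the action of $W$ is continuous, and it extends to the closure.
\end{proof}

Let $\Ob_h$ be the unique ind-\'etale $\OED/p^h$-algebra lifting $\Eb$, and put $\Ob:=\varprojlim_h\Ob_h$. The action of $W_+$ lifts uniquely to $\Ob$, compatibly with that of $T_+$ on $\OED$. For a continuous representation $V$ of $G_T$ on a finitely generated $\Zp$-module, and for an \'etale $T_+$-module $D$ over $\OED$, we put
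\[
\mathbb{D}_T(V):=(\Ob\otimes_{\Zp}V)^{H^0}\qquad\text{and}\qquad\mathbb{V}_T(D):=(\Ob\otimes_{\OED}D)^{\varphi=\id}\ .
\]
The monoid $W_+$ acts diagonally on both tensor products. On $\mathbb{D}_T(V)$ this action factors through $T_+$, and on $\mathbb{V}_T(D)$ it factors through $W$. For $T=(\Qp^\times)^\Delta$ restriction to the component $\Eb$ identifies the functor $\mathbb{D}$ of \cite{Z} with $\mathbb{D}_T$.

\begin{pro}\label{ff}
$\mathbb{D}_T(V)$ is an \'etale $T_+$-module, the map $\Ob\otimes\mathbb{D}_T(V)\to\Ob\otimes V$ is bijective, and $\mathbb{V}_T(\mathbb{D}_T(V))=V$. In particular, $\mathbb{D}_T$ is fully faithful.
\end{pro}
\begin{proof}
Let $V$ be finite. Galois descent along a finite subcover of $\Ob_h$ shows that $\mathbb{D}_T(V)$ is finitely generated, that it is exact in $V$, and that the map in the statement is bijective. The linearizations of the operators are bijective because they become so after the faithfully flat base change to $\Ob_h$. Since $\Eb$ is a domain, we have $\Eb^{\varphi=\id}=\Fp$, and so $\Ob_h^{\varphi=\id}=\mathbb{Z}/p^h$. This gives $\mathbb{V}_T(\mathbb{D}_T(V))=V$. For general $V$ take the limit over the quotients $V/p^hV$.
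\end{proof}

\subsection{The functor $\mathbb{V}_T$}

The next lemma is standard.

\begin{lem}\label{proj}
Let $R$ be a noetherian domain of characteristic $p$ with absolute Frobenius $\varphi$. A finitely generated $R$-module $D$ with $\varphi^*D\cong D$ is projective.
\end{lem}
\begin{proof}
Each Fitting ideal $I$ of $D$ satisfies $I=\varphi(I)R\subseteq I^2$, so it is $0$ or $R$.
\end{proof}

Objects with coefficients in $\OK$ or $\kappa$ are objects with coefficients in $\Zp$ together with an action of that ring. So $\mathbb{D}_T$ is defined for them too, and for coefficients in $K$ by inverting $p$.

\begin{thm}\label{equiv}
Let $T\leq(\Qp^\times)^\Delta$ be a closed subgroup containing $\varphi$. If $T$ satisfies \emph{(R)}, then $\mathbb{D}_T$ is an equivalence from the category of continuous representations of $G_T$ on finitely generated modules over $\kappa$ (resp.\ $\OK$, resp.\ $K$) to the category of \'etale $T_+$-modules over $E_{\Delta,\kappa}$ (resp.\ $\mathcal{O}_{\mathcal{E}_{\Delta,K}}$, resp.\ $\mathcal{E}_{\Delta,K}$), with quasi-inverse $\mathbb{V}_T$. If $T$ does not satisfy \emph{(R)}, then $\mathbb{D}_T$ is not essentially surjective over $\kappa$, nor over $\OK$.
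\end{thm}
\begin{proof}
We proceed in five steps. In the first four we assume (R), and in the first three $D$ is an \'etale $T_+$-module over $\OED$ killed by a power of $p$.

\emph{Step 1. Trivializing $\varphi$ on the universal cover.} Let $\widetilde{E}\supseteq\Eb$ be the union of all connected finite \'etale extensions of $E_\Delta$, and define $\widetilde{\OO}$ in the same way as $\Ob$. We claim that $V:=(\widetilde{\OO}\otimes D)^{\varphi=\id}$ is finite and that
\begin{equation}\label{triv}
\widetilde{\OO}\otimes_{\Zp}V\overset{\sim}{\to}\widetilde{\OO}\otimes_{\OED}D\ .
\end{equation}
If $pD=0$, then $D$ is projective by Lemma \ref{proj}. By Prop.\ 4.1.1 in \cite{Ka}, a projective \'etale $\varphi$-module over a normal domain of characteristic $p$ acquires a $\varphi$-invariant basis over a finite \'etale cover. This gives \eqref{triv}. Moreover, $\varphi-\id$ is onto on $\widetilde{E}$ by Artin--Schreier theory, hence also on $\widetilde{E}\otimes D$. In general $D[p]$ and $D/D[p]$ are \'etale, as the operators are flat. By the surjectivity just noted, the sequence $0\to D[p]\to D\to D/D[p]\to0$ remains exact after applying $(\widetilde{\OO}\otimes\cdot)^{\varphi=\id}$. The claim follows by induction on the exponent of $D$.

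\emph{Step 2. Descending to $\Eb$.} The finite $\Gal(\widetilde{E}/E_\Delta)$-set $V$ corresponds to a finite \'etale $E_\Delta$-algebra $A$. It represents the \'etale sheaf of $\varphi$-invariants of $D$. By \eqref{triv} the formation of this sheaf commutes with pullback along endomorphisms of $\OED$ that commute with $\varphi$. So the isomorphisms of $\varphi$-modules $\tau^*D\cong D$ give $\tau^*A\cong A$ for all $\tau\in T_+$. Since $T_+$ generates $T$, the algebra $A$ is of product type by Prop.\ \ref{rigid}. In other words, $\Gal(\widetilde{E}/\Eb)$ acts trivially on $V$. Taking its invariants in \eqref{triv} we obtain $V=\mathbb{V}_T(D)$ and a $W_+$-equivariant isomorphism
\begin{equation}\label{triv2}
\Ob\otimes_{\Zp}V\overset{\sim}{\to}\Ob\otimes_{\OED}D\ .
\end{equation}

\emph{Step 3. The action of $G_T$.} The action of $W$ on $V$ is continuous on $H^0$, so it extends to $G_T$ by Lemma \ref{cont}. Taking $H^0$-invariants in \eqref{triv2} gives $\mathbb{D}_T(V)\cong D$.

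\emph{Step 4. The other coefficients.} Let $D$ be any \'etale $T_+$-module over $\OED$, and put $V_h:=\mathbb{V}_T(D/p^hD)$. By \eqref{triv2} we have $V_{h+1}/p^hV_{h+1}\cong V_h$. So $V:=\varprojlim_hV_h$ is a finitely generated continuous representation with $\mathbb{D}_T(V)=\varprojlim_hD/p^hD=D$. Together with Prop.\ \ref{ff} this proves the equivalence over $\Zp$, and therefore over $\OK$ and $\kappa$. Every representation of the compact group $G_T$ over $K$ has a stable lattice, so the last case follows by inverting $p$.

\emph{Step 5. The necessity of \emph{(R)}.} Suppose that (R) fails for the pair $(\alpha,\beta)$, and let $\mu$ be the group of roots of unity in $\Qp$. Since $\varphi\in T$, each $\tau\in T_+$ satisfies $(\tau_\alpha,\tau_\beta)\in p^n(\Zp^\times\times\mu)$ for some $n\geq0$. Consider the algebra of Lemma \ref{example} in the two variables $X_\alpha,X_\beta$, with the $\mu$-invariant element $u:=\prod_{\zeta\in\mu}((1+X_\beta)^\zeta-1)$. We let $\mu$ fix $y$, and let $(p,p)$ act as the absolute Frobenius. The submodule with basis $1,y$ is stable under these operators and $\Gamma_\alpha$. Its base change to $E_\Delta$ is an \'etale $T_+$-module $D$.

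If $D$ or $\kappa\otimes_{\Fp}D$ were in the essential image, then $\Eb\otimes D$ would be generated by $\varphi$-invariant elements, by Prop.\ \ref{ff}. The $y$-coordinate of such an element lies in $\Fp$, so some $y-b$ with $b\in\Eb$ would be invariant. This means $b^p-b=u/X_\alpha$, contradicting Lemma \ref{example}.
\end{proof}

\begin{cor}\label{automatic}
Assume \emph{(R)}, and let $D$ be an \'etale $T_+$-module over $\mathcal{O}_{\mathcal{E}_{\Delta,K}}$ killed by a power of $p$. Then the action extends to an \'etale action of $T'_+$ for a subgroup $T'\supseteq T$ of finite index in $(\Qp^\times)^\Delta$. In particular, a positive power of each $\varphi_\alpha$ acts on $D$. Moreover, $D$ is a direct summand of the restriction to $T_+$ of an \'etale $(\varphi_\Delta,\Gamma_\Delta)$-module in the sense of \cite{Z}.
\end{cor}
\begin{proof}
Write $D=\mathbb{D}_T(V)$, and choose an open normal subgroup $U\leq G^\Delta$ such that $U\cap G_T$ acts trivially on $V$. Then $V$ extends to $UG_T$. This open subgroup contains $\Ker(\rec)$, so it equals $G_{T'}$ for some $T'$ of finite index, and $\mathbb{D}_{T'}(V)$ is the required extension. Finally, $V$ is a direct summand of the restriction of its induction from $G_{T'}$ to $G^\Delta$.
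\end{proof}

\begin{rem}
For the full group $\Gamma_\Delta$ the cyclotomic tower plays no special role modulo $p$. Let the $F_\alpha$ be finite extensions of $\Qp$ with common residue field $k$. Let $\Gamma_\alpha$ be the Galois group of an infinite totally ramified $p$-adic Lie extension of $F_\alpha$, for instance a Lubin--Tate tower. It acts faithfully on the field of norms $k\bg X_\alpha\jg$ \cite{Wi}. For any field $Q$, an infinite group of continuous $Q$-automorphisms of $Q\bg X\jg$ has fixed field $Q$, because $Q\bg X\jg$ is finite over $Q\bg f\jg$ for every $f\neq0$ of positive order. So Prop.\ \ref{criterion} applies with the groups $\prod_{\beta\neq\alpha}\Gamma_\beta$. Steps 1--3 then identify the \'etale modules over $E_{\Delta,k}$ for the absolute Frobenius and $\prod_\alpha\Gamma_\alpha$ with the $\Fp$-representations of the fibre product of the $G_{F_\alpha}$ over $G_k$.
\end{rem}

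\section{The case of analytic covers}

In this section $k$ is again any perfect field of characteristic $p$, and $d\geq2$.

\subsection{A uniform bound for the ramification}

Let $\rho\in\mathbb{Q}_{>0}^\Delta$ with $\sum_\alpha\rho_\alpha=1$. We denote by $M_\rho$ the completion of $Q_\Delta$ for $v=v_\rho$, and extend $v$ to its separable closure. The $X_\alpha$ form a $p$-basis of $M_\rho$, hence of any finite separable extension $M$. That is, each $f\in M$ can be written uniquely as
\[
f=\sum_{i\in\{0,\dots,p-1\}^\Delta}X^if_i^p\qquad(f_i\in M).
\]
We call a real number $h\geq p$ a \emph{bound for $M$} if $v(f_i^p)\geq v(f)-h$ for all $f$ and $i$. We may equally use the basis $(1+X)^i$ here, as the change of basis has entries in $\Fp$. The number $p$ is a bound for $M_\rho$, since there $v(f)=\min_iv(X^if_i^p)$. A bound for $M$ is also one for its subextensions. By iteration, if $h$ is a bound, then for all $m\geq1$ we have
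\begin{equation}\label{iterate}
f=\sum_{i\in\{0,\dots,p^m-1\}^\Delta}X^if_{m,i}^{p^m}\qquad\text{with}\qquad v(f_{m,i})\geq\frac{v(f)}{p^m}-\frac{h}{p-1}\ .
\end{equation}

\begin{lem}\label{step}
Let $h$ be a bound for $M$. Then it is a bound for every finite tamely ramified extension of $M$. If $M'=M(y)$ has degree $p$, where $y^p-y=a\in M$ and $v(a)\geq-c$ with $c\geq0$, then $h+pc$ is a bound for $M'$.
\end{lem}
\begin{proof}
Let $(w_l)$ and $(w_l^*)$ be dual bases for the trace form of a finite separable extension $M'/M$. Their $p$th powers are dual bases too, so $f=\sum_l\Tr(fw_l^{*p})w_l^p$ for $f\in M'$. Hence $f_i=\sum_l\Tr(fw_l^{*p})_iw_l$. It follows that $h+pc$ is a bound for $M'$ whenever $c\geq0$ and $v(w_lw_l^*)\geq-c$ for all $l$.

For an unramified extension an integral basis gives $c=0$. For a totally ramified extension $M(\pi)$ of degree $e$ prime to $p$, with $\pi^e\in M$, the bases $\pi^l$ and $\pi^{-l}/e$ give $c=0$. In the last case the basis dual to $1,y,\dots,y^{p-1}$ is $1-y^{p-1},-y^{p-2},\dots,-1$, and $v(y)\geq-c/p$.
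\end{proof}

For $1\neq\gamma\in1+p^2\Zp\subset\Gamma_\alpha$ we put $w(\gamma):=v(\gamma X_\alpha-X_\alpha)=p^{v_p(\gamma-1)}\rho_\alpha$. For an automorphism $g$ of $M$ we put $e(g):=\inf_{f\neq0}(v(gf-f)-v(f))$.

\begin{lem}\label{lift}
Let $h$ be a bound for $M$, and assume $w(\gamma)>3h$. Then $\gamma$ extends to an automorphism $g$ of $M$ such that $e(g^N)\geq w(\gamma^N)-h$ for all $N\geq1$.
\end{lem}
\begin{proof}
The Hasse derivatives $\partial^{[r]}$ with respect to $X_\alpha$ extend uniquely from $M_\rho$ to $M$. Let $p^{m-1}\leq r<p^m$. Then $\partial^{[r]}$ is linear over $p^m$th powers and preserves polynomials in the variables. So \eqref{iterate} gives
\[
v(\partial^{[r]}f)\geq v(f)-\frac{p^mh}{p-1}\geq v(f)-2hr\ .
\]
Therefore the Taylor series $g(f):=\sum_{r\geq0}\partial^{[r]}(f)(\gamma X_\alpha-X_\alpha)^r$ converges. It defines a continuous ring endomorphism of $M$ with $e(g)\geq w(\gamma)-2h>h$. It agrees with $\gamma$ on polynomials, hence on $M_\rho$, and so it is an automorphism of $M$.

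Put $g':=g^N$. We have $h<e(g)\leq e(g')<\infty$. The identity
\[
g'f-f=\sum_i(g'X^i-X^i)g'(f_i)^p+\sum_iX^i(g'f_i-f_i)^p
\]
shows that $e(g')\geq\min(w(\gamma^N),pe(g'))-h$. Since $pe(g')-h>e(g')$, we conclude that $e(g')\geq w(\gamma^N)-h$.
\end{proof}

The point of the next statement is that the bound does not depend on $\rho$.

\begin{pro}\label{bound}
For each $n$ there is a constant $h(n)$, depending only on $n$ and $p$, which is a bound for every $\Gamma_\Delta$-invariant Galois extension $L/M_\rho$ of degree at most $n$, for every $\rho$.
\end{pro}
\begin{proof}
By Lemma \ref{step}, $p$ is a bound for the maximal tamely ramified subextension. From there we reach $L$ by at most $\log_pn$ cyclic extensions of degree $p$. Let $M'/M$ be one of them, let $h$ be a bound for $M$, and put $N:=n!$. By Lemma \ref{step} it suffices to write $M'=M(y)$ with $y^p-y=a\in M$ and
\begin{equation}\label{goal}
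v(a)\geq-(p+1+3pN)h\ .
\end{equation}

\emph{Step 1. The choice of $a$.} In this proof we write $f=\sum_i(1+X)^if_i^p$ for $f\in M$, and put $\psi(f):=f_0$. The map $\psi$ is additive, $\psi(f^p)=f$, and $v(\psi f)\geq(v(f)-h)/p$. In particular,
\begin{equation}\label{contract}
v(f)<-h\quad\Longrightarrow\quad v(\psi f)>v(f)\ .
\end{equation}
Start with any $a$ defining $M'$. Replacing $a$ by $a-\psi(a)^p+\psi(a)$ does not change the extension, and it replaces $\psi(a)$ by $\psi^2(a)$. As the valuation is discrete, we reach $v(\psi a)\geq-h$ after finitely many such steps. Then $v(a_0^p)\geq-ph$. It remains to bound $a_i^p$ for $i\neq0$. Fix such an $i$ with $a_i\neq0$, and an $\alpha$ with $i_\alpha\neq0$.

\emph{Step 2. An automorphism fixing the class of $a$.} Let $m\geq2$ be minimal with $p^m\rho_\alpha>3h$, and put $\gamma:=1+p^m\in\Gamma_\alpha$. Since $\rho_\alpha\leq1$ and $h\geq p$, we have $w(\gamma)\leq3ph$. So $w:=w(\gamma^N)$ satisfies $3h<w\leq3pNh$. Take the automorphism $g$ of $M$ from Lemma \ref{lift}. It extends to $L$ because $L$ is invariant. The extension permutes $\Gal(L/M_\rho)$ by conjugation, so $g':=g^N$ commutes with this group. Hence $b:=g'y-y$ is fixed by $\Gal(L/M)$. Thus $b\in M$ and
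\[
g'a-a=b^p-b\ .
\]

\emph{Step 3. The estimate.} As $\gamma\equiv1\pmod p$, the automorphism $g'$ preserves each summand $(1+X)^jM^p$ and commutes with $\psi$. Applying $\psi$ to the last equation gives $v(b-\psi b)=v(g'\psi a-\psi a)\geq-h$. By \eqref{contract} this forces $v(b)\geq-h$, whence $v(g'a-a)\geq-ph$. Put $\varepsilon:=(1+X_\alpha)^{i_\alpha(\gamma^N-1)}$, so that $v(\varepsilon-1)=w$. The $p$th power of the $i$th component of $g'a-a$ is
\[
(\varepsilon-1)g'(a_i)^p+(g'a_i-a_i)^p\ ,
\]
and it has valuation at least $-(p+1)h$ because $h$ is a bound. The first term has valuation $v(a_i^p)+w$. By Lemma \ref{lift} the second has valuation at least $v(a_i^p)+p(w-h)$, which is strictly larger. Therefore $v(a_i^p)\geq-(p+1)h-w$, and \eqref{goal} follows.
\end{proof}

\subsection{Algebraization}

Put $z:=X_\Delta$, and let $\XX$ be the open subspace $\{z\neq0\}$ of $\Spa k\bs X_\alpha\mid\alpha\in\Delta\js$. It is the smooth rigid space over $k\bg z\jg$ given by $|X_\alpha|<1$ in the torus $\prod_\alpha X_\alpha=z$. It is exhausted by the connected affinoids $U_n:=\{|X_\alpha|^n\leq|z|\text{ for all }\alpha\}$ with $n>d$.

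Let $P_n$ be the simplex $\{\rho\in\mathbb{R}^\Delta\mid\sum_\alpha\rho_\alpha=1,\ \rho_\alpha\geq1/n\}$. The ring $\OO(U_n)$ consists of the series $\sum_{i\in\mathbb{Z}^\Delta}a_iX^i$ over $k$ such that $\min_{\rho\in P_n}\langle i,\rho\rangle\to\infty$ along the support. Such a series lies in the ring $\OO^\circ(U_n)$ of power-bounded functions if and only if $v_\rho\geq0$ on it for the vertices $\rho$ of $P_n$. Consequently $\OO^\circ(\XX):=\varprojlim_n\OO^\circ(U_n)$ equals $k\bs X_\alpha\mid\alpha\in\Delta\js$, and
\begin{equation}\label{moderate}
\OO^\circ(\XX)[z^{-1}]=E_{\Delta,k}\ .
\end{equation}
Each rational $\rho\in P_n$ is a point of $U_n$ fixed by $\Gamma_\Delta$, with completed residue field $M_\rho$.

\begin{pro}\label{algebraic}
Let $Y\to\XX$ be a finite \'etale cover with $\gamma^*Y\cong Y$ for all $\gamma\in\Gamma_\Delta$. Then $B:=\OO^\circ(Y)[z^{-1}]$ is a finite \'etale $E_{\Delta,k}$-algebra of product type, and $Y$ is the pullback of $\Spec B$ to $\XX$.
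\end{pro}
\begin{proof}
Let $r$ be the degree of $Y$, let $Y_n$ be the preimage of $U_n$, and put $B_n:=\OO^\circ(Y_n)$. The fibre of $Y$ at $\rho$ is an invariant \'etale $M_\rho$-algebra. Applying Prop.\ \ref{bound} to its splitting field, we see that $h:=h(r!)$ is a bound for each of its factors. We write $v_\rho(f)$ for the least valuation of $f$ in these factors. By considering characteristic polynomials we see that $f\in\OO(Y_n)$ lies in $B_n$ if and only if $v_\rho(f)\geq0$ at the vertices of $P_n$. The $X_\alpha$ form a $p$-basis of $\OO(U_n)$, hence of its \'etale extension $\OO(Y_n)$. So the components $f_{m,i}$ in \eqref{iterate} of a function on $Y_n$ are again functions on $Y_n$.

Fix an integer $c\geq h+1$, and let $\rho_0$ be the common barycentre of the $P_n$. For functions $f_1,\dots,f_r$ on $Y_n$ let $\delta(f_1,\dots,f_r)$ be the determinant of their values at the $r$ geometric points above $\rho_0$. It lies in the separable closure of $M_{\rho_0}$, and it is nonzero exactly when the $f_j$ form a basis of the fibre.

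\emph{Step 1. For every $n$ there are $f_1,\dots,f_r\in B_n$ with $v(\delta(f_1,\dots,f_r))\leq rc+1$.} Choose $g_1,\dots,g_r\in\OO(Y_n)$ with $\delta(g_1,\dots,g_r)\neq0$, and write $g_j=\sum_iX^ig_{j,i}^{p^m}$ as in \eqref{iterate}. By multilinearity,
\[
\delta(g_1,\dots,g_r)=\sum_{i_1,\dots,i_r}X^{i_1+\dots+i_r}\,\delta(g_{1,i_1},\dots,g_{r,i_r})^{p^m}\ .
\]
The monomials have nonnegative valuation. So for some choice of indices
\[
v(\delta(g_{1,i_1},\dots,g_{r,i_r}))\leq p^{-m}v(\delta(g_1,\dots,g_r))\ .
\]
For large $m$ the right hand side is at most $1$. For large $m$ we also have $v_\rho(g_{j,i})\geq-c$ for all $j,i$ and all vertices $\rho$ of $P_n$, by \eqref{iterate}. We take $f_j:=z^cg_{j,i_j}$.

\emph{Step 2. There are $f_1,\dots,f_r\in\OO^\circ(Y)$ with $\delta(f_1,\dots,f_r)\neq0$.} The simplex $P_n$ lies in the interior of $P_{n+1}$. So for any $C$ there are only finitely many $i\in\mathbb{Z}^\Delta$ such that $\langle i,\cdot\rangle$ is nonnegative on $P_{n+1}$ and less than $C$ somewhere on $P_n$. Thus $\OO^\circ(U_{n+1})$ has finite dimensional image over $k$ in $\OO^\circ(U_n)/z^C$. The affinoid $Y_{n+1}$ is reduced, so $B_{n+1}$ is bounded (\S6.2.4 in \cite{BGR}). Hence it is contained in a finitely generated $\OO^\circ(U_{n+1})$-submodule of $\OO(Y_{n+1})$. It follows that the image of $B_{n+1}$ in $B_n/z^nB_n$ is finite dimensional.

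Therefore the images of $B_m$ in $B_n/z^nB_n$ stabilize, as $m\to\infty$, to a subspace $V_n$. The maps $V_{n+1}\to V_n$ are onto. Since each $B_n$ is $z$-adically complete, we have $\varprojlim_nB_n/z^nB_n=\OO^\circ(Y)$. So every element of $V_n$ lifts to $\OO^\circ(Y)$. Now take $n>rc+1$, and $m$ so large that $B_m$ has image $V_n$. Apply Step 1 to $B_m$, and lift the images in $V_n$ of the resulting functions to $\OO^\circ(Y)$. This changes $\delta$ by an element of valuation at least $n$, so $\delta$ remains nonzero.

\emph{Step 3. Conclusion.} By \eqref{moderate} the trace maps $B$ to $E_{\Delta,k}$. The map $B\to E_{\Delta,k}^r$ given by $f\mapsto(\Tr(ff_j))_j$ is injective. Indeed, the $f_j$ form a basis of the fibre at $\rho_0$, and the projective $\OO(U_n)$-module $\OO(Y_n)$ embeds in that fibre. So $B$ is a finitely generated $E_{\Delta,k}$-module of rank $r$.

As $h$ is a bound at the vertices of all the $P_n$, the components of an element of $B$ in the $p$-basis lie in $B$. Thus $B=\bigoplus_iX^iB^p$, which says that the relative Frobenius of $B$ over $E_{\Delta,k}$ is bijective. So $B$ is unramified, and it is projective by Lemma \ref{proj}. Hence it is finite \'etale. The natural map $B\otimes\OO_\XX\to\OO_Y$ is a morphism of finite \'etale algebras of rank $r$ on the connected space $\XX$. It is bijective at $\rho_0$, hence everywhere. Finally, $B$ is $\Gamma_\Delta$-invariant by construction and $\Gamma_\Delta$ satisfies (R). So $B$ is of product type by Prop.\ \ref{rigid}.
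\end{proof}

\subsection{The fundamental group}

We use the following facts on diamonds (see Lectures 8--10 in \cite{SW}). An analytic adic space over $\Zp$ and its diamond have the same finite \'etale covers. Finite \'etale covers descend along torsors under profinite groups. For $F_0:=W(k)[p^{-1}]$, the fraction field of the Witt vectors, the cyclotomic tower makes $\Spd k\bg X\jg$ a $\Zp^\times$-torsor over $\Spd F_0$. Note also that the diamond of $\XX$ is the product of the $\Spd k\bg X_\alpha\jg$ over $\Spd k$, since both classify $\Delta$-tuples of topologically nilpotent units.

\begin{thm}\label{kunneth}
Let $F_1,\dots,F_d$ ($d\geq2$) be complete discretely valued fields with the same perfect residue field $k$ of characteristic $p$. The natural map
\[
\pi_1\left(\Spd F_1\times_{\Spd k}\dots\times_{\Spd k}\Spd F_d\right)\longrightarrow G_{F_1}\times_{G_k}\dots\times_{G_k}G_{F_d}
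\]
from the profinite fundamental group is surjective. It is an isomorphism if and only if all the fields $F_\alpha$ have characteristic $0$.
\end{thm}
\begin{proof}
Let $Z$ be the diamond on the left and $\mathcal{G}$ the group on the right. Let $C_\alpha$ be a completed algebraic closure of $F_\alpha$, and $\overline{Z}$ the product of the $\Spd C_\alpha$ over $\Spd\overline{k}$. Then $\overline{Z}\to Z$ is a $\mathcal{G}$-torsor, and this defines the map. In characteristic $0$ the field $F_\alpha$ is finite and totally ramified over $F_0$. In characteristic $p$ we write $F_\alpha=k\bg X_\alpha\jg$. In both cases the tilt of $C_\alpha$ is a completed algebraic closure of $k\bg X_\alpha\jg$. So $\overline{Z}$ is the limit of the diamonds of the covers $\XX'\to\XX$ attached to the product extensions of $E_{\Delta,k}$.

The preimage of $U_n$ in each $\XX'$ is an affinoid defined by monomial inequalities in the $X'_\alpha$, and it is connected. By quasi-compactness the preimage of $U_n$ in $\overline{Z}$ is connected, and hence so is $\overline{Z}$. This gives the surjectivity. It also shows that the covers of $Z$ which split over $\overline{Z}$ are exactly those attached to finite continuous $\mathcal{G}$-sets.

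Suppose that $F_\alpha=F_0$ for all $\alpha$. Then the diamond of $\XX$ is a $\Gamma_\Delta$-torsor over $Z$. So any finite \'etale cover of $Z$ pulls back to a $\Gamma_\Delta$-equivariant cover of $\XX$. By Prop.\ \ref{algebraic} it splits over some $\XX'$, hence over $\overline{Z}$. The map is therefore an isomorphism. For general $F_\alpha$ of characteristic $0$, the diamond $Z$ is the finite \'etale cover of the previous one attached to the set $\prod_\alpha G_{F_0}/G_{F_\alpha}$. The product of the inertia groups already acts transitively on this set, and the stabilizer of the base point in the fibre product is $\mathcal{G}$. So $\pi_1(Z)=\mathcal{G}$.

Suppose finally that $F_\beta$ has characteristic $p$, and pick $\alpha\neq\beta$. By Lemma \ref{example} the cover $y^p-y=X_\beta/X_\alpha$ of $\XX$ carries a continuous action of $\prod_{\beta'\neq\beta}\Gamma_{\beta'}$, the factors other than $\Gamma_\alpha$ fixing $y$. By descent and pullback it gives a finite \'etale cover of $Z$. If this came from a finite $\mathcal{G}$-set, the equation would have a solution on some $\XX'$. Then $zy$ would be power-bounded, so $y$ would lie in a product extension by \eqref{moderate} applied to $\XX'$. This contradicts Lemma \ref{example}.
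\end{proof}

\begin{cor}
The category of $\Zp$-local systems on $(\Spd\Qp)^\Delta$ is equivalent to the category of $p$-torsion free \'etale $(\varphi,\Gamma_\Delta)$-modules over $\OED$.
\end{cor}
\begin{proof}
For $T=\varphi^{\mathbb{Z}}\Gamma_\Delta$ the group $G_T$ is the fibre product of $d$ copies of $G$ over $G_{\Fp}$. By Thm.\ \ref{kunneth} and Thm.\ \ref{equiv} both categories are equivalent to that of continuous representations of $G_T$ on finite free $\Zp$-modules.
\end{proof}

\begin{rems}
\begin{enumerate}
\item As observed in the introduction of \cite{Z}, a local system on the diamond gives a priori only a sheaf of modules. In \cite{CKZ} an actual module is obtained in the presence of all the partial Frobenii. By the corollary, the action of $\Gamma_\Delta$ is enough.
\item We have proved the necessity of (R) only for coefficients in $\kappa$ and $\OK$, as the module in Step 5 of the proof of Thm.\ \ref{equiv} is killed by $p$.
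\end{enumerate}
\end{rems}

\end{document}
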